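\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\hu}{\hat u}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Null Space Frameworks and Linkless Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a graph is $4$-connected and linklessly embeddable, then the
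null space of any of its Colin de Verdi\`ere matrices of corank $4$ draws it on
the $3$-sphere, with geodesic edges, so that no two edges cross and any two
disjoint cycles have linking number zero. This is the three-dimensional
counterpart of a theorem of Lov\'asz and Schrijver on planar graphs, and it
answers their question about linkless graphs. The same argument gives a version
of Tutte's spring embedding theorem in $\RR^3$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite, simple, connected graph. The kernel of a symmetric
matrix supported on $G$ determines a framework of $G$, up to a linear map. One
would like to read off the geometry of this framework from the signs and the
spectrum of the matrix. For positive semidefinite matrices, this leads to super
stability and universal rigidity (see \cite{CGT}). For matrices with one
negative eigenvalue, it leads to embeddings.

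\begin{definition}
A \emph{Colin de Verdi\`ere matrix} of $G$ is a real symmetric $V\times V$
matrix $M$ with exactly one negative eigenvalue, such that $M_{ij}<0$ when $ij$
is an edge, and $M_{ij}=0$ when $i$ and $j$ are distinct and non-adjacent.
(The Strong Arnold Property is not part of this definition.)
\end{definition}

\begin{definition}
Let $K\subset\RR^V$ be a subspace of dimension $d$, and let $S^{d-1}$ be its
unit sphere. For each vertex $v$, let $u(v)\in K$ be the vector with
$\langle x,u(v)\rangle=x_v$ for all $x\in K$. Regard $G$ as a one-dimensional
complex, and extend $u$ linearly along the edges. If $u$ vanishes nowhere, then
\[
\hu:=u/\|u\|\colon G\to S^{d-1}
\]
is the \emph{drawing} of $K$. It takes edges to geodesic arcs. The
\emph{null space drawing} of $M$ is the drawing of $\ker M$.
\end{definition}

\begin{remark}
Cone the framework $(G,u)$ from the origin. Then $M$ is an equilibrium stress
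matrix of the cone framework, with the row and column of the cone vertex
removed. The Strong Arnold Property of $M$ says that this framework is not ruled
on a quadric cone with apex at the origin. For this point of view, see Connelly,
Gortler and Theran \cite[Sections 4 and 5]{CGT}.
\end{remark}

The Colin de Verdi\`ere number $\mu(G)$ is the largest corank of a Colin de
Verdi\`ere matrix of $G$ that has the Strong Arnold Property. A graph is planar
if and only if $\mu(G)\le 3$ \cite{CdV}. The original proof goes through the
excluded minors, and does not produce an embedding. Lov\'asz and Schrijver later
found the embedding in the null space.

\begin{theorem}[\cite{LS99}]\label{thm:planar}
Let $G$ be $3$-connected and planar, and let $M$ be a Colin de Verdi\`ere matrix
of $G$ of corank $3$. Then the null space drawing of $M$ is defined, and it is
an embedding of $G$ in $S^2$.
\end{theorem}

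The next value of $\mu$ also has a topological meaning.

\begin{definition}
A (tame) embedding of $G$ in $S^3$ or $\RR^3$ is \emph{linkless} if any two
vertex-disjoint cycles have linking number zero. It is \emph{flat} if every
cycle bounds a disk whose interior is disjoint from $G$. A graph is
\emph{linklessly embeddable} if it has a linkless embedding.
\end{definition}

\begin{theorem}[\cite{RST,LS98}]\label{thm:rst}
The following are equivalent: $G$ is linklessly embeddable; $G$ has a flat
embedding; $G$ has no minor in the Petersen family; $\mu(G)\le 4$.
\end{theorem}

In particular, a linklessly embeddable graph has no $K_{4,4}$ minor.

Theorems \ref{thm:planar} and \ref{thm:rst} raise the question of whether, for a
$4$-connected linklessly embeddable graph and corank $4$, the null space drawing
is a linkless embedding, or even a flat one. This question motivates the work of
Lov\'asz and Schrijver \cite{LS17} and of Schrijver and Sevenster \cite{SS}. The
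closest earlier result says that the drawing cannot be ruled on a quadric.

\begin{theorem}[\cite{SS}]
Every Colin de Verdi\`ere matrix of a $4$-connected linklessly embeddable graph
has the Strong Arnold Property.
\end{theorem}

To our knowledge, it has remained open even whether the drawing is injective.
The proof of Theorem \ref{thm:planar} relies on the faces of a planar graph, and
a linkless graph has no comparable cell structure. Our main result is the
following.

\begin{theorem}\label{thm:main}
Let $G$ be $4$-connected and linklessly embeddable, and let $M$ be a Colin de
Verdi\`ere matrix of $G$ of corank $4$. Then the null space drawing of $M$ is
defined, and it is a linkless embedding of $G$ in $S^3$.
\end{theorem}

No genericity is assumed. The connectivity hypothesis cannot be lowered (see
Section \ref{sec:examples}).

\begin{corollary}
A $4$-connected non-planar graph is linklessly embeddable if and only if it has
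a Colin de Verdi\`ere matrix of corank $4$ whose null space drawing is a
linkless embedding. In that case, every such matrix of corank $4$ works.
\end{corollary}
\begin{proof}
A non-planar linklessly embeddable graph has $\mu=4$, so a matrix of corank $4$
exists. Now apply Theorem \ref{thm:main}.
\end{proof}

We use only the sign patterns of the vectors in the kernel. As a result, the
proof also gives a spatial version of Tutte's theorem \cite{Tutte}.

\begin{theorem}\label{thm:tutte}
Let $G$ be $4$-connected and linklessly embeddable, and let $T$ be a clique of
four vertices such that $G-T$ is connected. Place $T$ at the corners of a
tetrahedron in $\RR^3$, and place every other vertex at a convex combination of
its neighbors, with arbitrary positive coefficients. Then the resulting
straight-line drawing is a linkless embedding.
\end{theorem}

Tutte's theorem fails for general triangulations in $\RR^3$ \cite{CPV}.
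Alexa \cite{Alexa} proved a version for tetrahedral meshes with no $K_6$ or
$K_{3,3,1}$ minor. Theorem \ref{thm:tutte} does not need the graph to come from
a mesh. Stanfield \cite{Stanfield} showed that every linklessly embeddable graph
has \emph{some} straight-line linkless embedding. Under the hypotheses of
Theorem \ref{thm:tutte}, one is found by solving a linear system.

The idea of the proof is as follows. The positive and negative supports of the
kernel vectors define a map $\Phi$ from $S^3$ to the space of pairs of disjoint
connected subgraphs of $G$. When $G$ is linklessly embeddable, $\Phi$ has
infinite order in homotopy. This part follows the Borsuk-type arguments of
Lov\'asz and Schrijver \cite{LS98} and of van der Holst and Pendavingh
\cite{HP}. The new steps are that a crossing in the drawing would make $\Phi$
null-homotopic, and that two cycles with linking number $\ell$ would make
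$\ell\,\Phi$ null-homotopic.

We do not prove that the drawing is flat. That stronger form of the question
remains open.

\section{Nodal Spaces}

We start by isolating what we need from the matrix. A vertex set is called
\emph{connected} if it is non-empty and induces a connected subgraph, and its
\emph{components} are those of the induced subgraph. For $x\in\RR^V$, we write
$V_+(x)$, $V_-(x)$ and $V_0(x)$ for the sets on which $x$ is positive, negative
and zero. We write $\partial(x)$ for the set of vertices of $V_0(x)$ that have a
neighbor outside $V_0(x)$. The argument $x$ is dropped when it is clear.

\begin{definition}
A subspace $K\subset\RR^V$ is \emph{nodal} if every non-zero $x\in K$ has the
following properties.
\begin{enumerate}
\item[(N1)] $V_+$ and $V_-$ are non-empty.
\item[(N2)] Each vertex of $\partial$ has a neighbor in every component of $V_+$
and in every component of $V_-$.
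\item[(N3)] If $V_+$ or $V_-$ is disconnected, then no edge joins $V_+$ to $V_-$.
\end{enumerate}
\end{definition}

The next proposition is a known form of van der Holst's lemma (see \cite{HLS}).
We include the short proof.

\begin{proposition}\label{prop:nodal}
The kernel of a Colin de Verdi\`ere matrix is nodal.
\end{proposition}
\begin{proof}
By the Perron--Frobenius theorem, the negative eigenvalue has a positive
eigenvector $\pi$. The kernel lies in $\pi^\perp$, which gives (N1). Also, $M$
is positive semidefinite on $\pi^\perp$. Reading the equation $Mx=0$ at a vertex
where $x$ vanishes, we get:
\begin{equation}\label{eq:zero}
\text{a vertex of $V_0(x)$ has a neighbor in $V_+(x)$ if and only if it has one
in $V_-(x)$.}
\end{equation}
This finishes the proof when $V_+$ and $V_-$ are both connected.

Suppose that $C$ and $D$ are different components of $V_+$. Let $x_C$ agree with
$x$ on $C$ and vanish elsewhere, and use the same notation for other sets. Since
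$Mx=0$, we have
\[
x_C^tMx_C=-x_C^tMx_{V_-}\le 0,
\]
with equality only if no edge joins $C$ to $V_-$. The same holds for $D$. Choose
$t>0$ so that $y:=x_C-tx_D$ is in $\pi^\perp$. Then
$y^tMy=x_C^tMx_C+t^2x_D^tMx_D\le0$. Hence equality holds and $My=0$. So neither
$C$ nor $D$ has a neighbor in $V_-$, and \eqref{eq:zero}, applied to $y$, shows
that $C$ and $D$ have the same neighbors. The same reasoning applies to $V_-$.
Together with \eqref{eq:zero}, this gives (N2) and (N3).
\end{proof}

Thus Theorem \ref{thm:main} is a special case of the following.

\begin{theorem}\label{thm:nodal}
Let $G$ be $4$-connected and linklessly embeddable, and let $K$ be a nodal space
of dimension $4$. Then the drawing of $K$ is defined, and it is a linkless
embedding of $G$ in $S^3$.
\end{theorem}

From here through Section \ref{sec:links}, $G$ and $K$ are as in this theorem.

\begin{lemma}\label{lem:types}
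Every non-zero $x\in K$ is of one of two types.
\begin{enumerate}
\item[(I)] Both $V_+$ and $V_-$ are connected.
\item[(II)] One of $V_+$ and $V_-$ is connected, and the other has two
components. There are at least four vertices in $V_0$, and each of them has a
neighbor in all three components.
\end{enumerate}
In both cases, if $V_-$ is connected, then so is $V\sm V_-$.
\end{lemma}
\begin{proof}
Suppose that $x$ is not of type I. By (N3), the set $V_+\cup V_-$ has at least
three components. So $\partial$ separates $G$, and $|\partial|\ge4$. By (N2), a
fourth component would give a $K_{4,4}$ minor. So would a component of
$V_0\sm\partial$, since it would have at least four neighbors in $\partial$.
Hence $x$ is of type II.

For the last statement, note that every component of $V_0$ meets $\partial$, and
that $V_0$ is non-empty when $V_+$ is disconnected. Now use (N2).
\end{proof}

\section{The Space of Connected Pairs}

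We write $|\cQ|$ for the order complex of a finite poset $\cQ$, and apply
topological terms to $\cQ$ through it. As usual, $(-1)$-connected means
non-empty. We need three standard facts (see \cite[Section 10]{Bj}).

\begin{enumerate}
\item[(H1)] Pointwise comparable order-preserving maps are homotopic. So a poset
is contractible if a sequence of order-preserving self-maps, each comparable to
the next, leads from the identity to a constant map.
\item[(H2)] (The carrier lemma.) Assign a space $D(\tau)$ to each cell $\tau$ of
a finite regular cell complex, so that faces get subspaces. If each $D(\tau)$ is
$(\dim\tau-1)$-connected, then there is a map \emph{carried} by $D$, that is,
taking each closed cell $\tau$ into $D(\tau)$. If each $D(\tau)$ is
contractible, then any two such maps are homotopic. If the data respect an
involution that permutes the cells freely, then the map can be chosen
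equivariant.
\item[(H3)] A union of two $m$-connected complexes with $(m-1)$-connected
intersection is $m$-connected.
\end{enumerate}

We apply (H3) only to upward closed subposets. For these, the order complex of a
union is the union of the order complexes.

\begin{definition}
Let $\cP$ be the set of ordered pairs $(A,B)$ of disjoint connected subsets of
$V$, ordered by inclusion in both coordinates. Swapping $A$ and $B$ gives a free
involution of $|\cP|$. A map is \emph{odd} if it is equivariant with respect to
this involution and the antipodal map on spheres.
\end{definition}

The next proposition is where a flat embedding is used. The lift to $\RR^4$ is
from \cite{LS98}, and the complex $X$ is a variant of the closure of a graph
from \cite{HP}. Those papers work modulo $2$, and we need an integer degree.

\begin{proposition}\label{prop:degree}
Let $\Phi$ be an odd map from $S^3$ to the $3$-skeleton of $|\cP|$, and let
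$j\colon S^3\to S^3$ be continuous. If $\Phi\circ j$ is null-homotopic in
$|\cP|$, then $j$ has degree zero. In particular, $\Phi$ is not null-homotopic.
\end{proposition}
\begin{proof}
We first enlarge $G$ to a cell complex $X$, in which every added cell is labeled
by a connected vertex set. For a connected set $A$, the subcomplex $X_A$ will
consist of $G[A]$ and the cells whose labels are contained in $A$. Attach a
$2$-cell along each cycle, labeled by the vertices of that cycle. Every $X_A$ is
now simply connected. Next, go through the connected sets $A$ in order of
increasing size. Attach finitely many $3$-cells and $4$-cells, labeled $A$, to
$X_A$ so as to make it $3$-connected. Later steps do not change $X_A$.

By Theorem \ref{thm:rst}, we can fix a flat embedding of $G$ in $\RR^3$, with a
disk $D_C$ for each cycle $C$. Choose distinct heights $t_C>0$. Define
$F\colon X\to\RR^3\times[0,\infty)$ as follows. On $G$, it is the flat
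embedding, at height zero. It takes the $2$-cell of $C$ onto the disk
\[
(C\times[0,t_C])\cup(D_C\times\{t_C\}).
\]
It is extended over each higher cell by coning to a point at positive height.
All open cells of dimension at least $2$ are mapped to positive heights.

Let $(A,B)\in\cP$. We claim that open cells of $X_A$ and $X_B$ whose dimensions
sum to at most $4$ have disjoint images. This is clear if one of them has
dimension at most $1$. Otherwise, they are the $2$-cells of disjoint cycles $C$
and $C'$, say with $t_C<t_{C'}$. Up to height $t_C$, the first lies over $D_C$
and the second lies over $C'$. These two sets are disjoint, which proves the
claim.

Let $Y_{A,B}$ be the $4$-skeleton of $X_A\times X_B$. It is $3$-connected, and
it grows with $(A,B)$. By the claim,
\[
(y,y')\mapsto\frac{F(y)-F(y')}{\|F(y)-F(y')\|}
\]
maps the union of all the $Y_{A,B}$ to $S^3$. This map changes sign when $y$ and
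$y'$ are swapped. Assign $Y_{A,B}$ to each simplex of $|\cP|$ whose largest
element is $(A,B)$. By (H2), we obtain an odd map $\Gamma$ from the $4$-skeleton
of $|\cP|$ to $S^3$.

By Borsuk's theorem, $\Gamma\circ\Phi$ has odd degree. A null-homotopy of
$\Phi\circ j$ can be pushed into the $4$-skeleton. Hence
$\deg(\Gamma\circ\Phi)\cdot\deg j=0$.
\end{proof}

Next we name some contractible parts of $\cP$.

\begin{definition}
A \emph{cell} of $G$ is a vertex or an edge, which we also regard as a set of
one or two vertices. For cells $e$ and $f$, and for non-zero $x\in K$, put
\begin{align*}
\cU_e&:=\{(A,B)\in\cP: A\cap e\ne\emptyset\},\\
\cV_f&:=\{(A,B)\in\cP: B\cap f\ne\emptyset\},\\
\cC_x&:=\{(A,B)\in\cP: A\supset V_+(x),\ B\supset V_-(x)\}.
\end{align*}
\end{definition}

Note that $\cC_x\subset\cU_e$ if $e$ meets $V_+(x)$, and that
$\cC_x\subset\cV_f$ if $f$ meets $V_-(x)$.

\begin{lemma}\label{lem:contr}
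The posets $\cU_e$, $\cV_f$ and $\cC_x$ are contractible. If $e$ and $f$ are
disjoint, then so are $\cU_e\cap\cV_f$ and $\cU_e\cup\cV_f$.
\end{lemma}
\begin{proof}
We use (H1). Since $V\sm e$ is connected, and each vertex of $e$ has a neighbor
in it, we can contract $\cU_e$ by
\[
(A,B)\ge(A\cap e,B)\le(A\cap e,B\cup(V\sm e))\ge(A\cap e,V\sm e)\le(e,V\sm e).
\]
The case of $\cV_f$ is symmetric. For $\cU_e\cap\cV_f$, use
$(A,B)\ge(A\cap e,B\cap f)\le(e,f)$. The union is then contractible by (H3).

For $\cC_x$, we may assume that $V_-$ is connected, after replacing $x$ by $-x$
if necessary. By Lemma \ref{lem:types}, we can use
\begin{equation}\label{eq:contract}
(A,B)\ge(A,V_-)\le(V\sm V_-,V_-).\qedhere
\end{equation}
\end{proof}

We can now construct the map $\Phi$. Given $\delta>0$, choose a centrally
symmetric geodesic triangulation of the unit sphere $S^3\subset K$, with
simplices of diameter less than $\delta$, such that the signs of all coordinates
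$x_v$ are constant on each open simplex. Let $\Sigma$ be its barycentric
subdivision. A simplex $\sigma$ of $\Sigma$ is a flag
$\tau_0<\dots<\tau_i$. Let $x(\sigma)$ be the barycenter of $\tau_0$. If
$\sigma'$ is a face of $\sigma$, then $V_\pm(x(\sigma'))\supset
V_\pm(x(\sigma))$, and so $\cC_{x(\sigma')}\subset\cC_{x(\sigma)}$.

By (H2) and Lemma \ref{lem:contr}, there is an odd map
\[
\Phi\colon S^3\to|\cP|
\]
that takes each $\sigma$ into the $3$-skeleton of $|\cC_{x(\sigma)}|$.
Proposition \ref{prop:degree} applies to it. We record two consequences.

\begin{lemma}\label{lem:near}
For every $x\in S^3$, there is an $x'\in S^3$ within distance $\delta$ of $x$
such that $\Phi(x)\in|\cC_{x'}|$.
\end{lemma}
\begin{proof}
Take $x'=x(\sigma)$ for a simplex $\sigma$ that contains $x$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\cQ$ be a contractible subposet of $\cP$. Then there is a non-zero $x\in K$
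for which $\cC_x\cap\cQ$ is not $2$-connected.
\end{lemma}
\begin{proof}
Otherwise, (H2) gives a map $\Psi$ that takes each simplex $\sigma$ of $\Sigma$
into $|\cC_{x(\sigma)}\cap\cQ|$. Both $\Phi$ and $\Psi$ are carried by the
contractible complexes $|\cC_{x(\sigma)}|$, so they are homotopic. But $\Psi$
maps into $|\cQ|$, so it is null-homotopic. This contradicts Proposition
\ref{prop:degree}.
\end{proof}

\section{Why are there no crossings?}

If two disjoint cells $e$ and $f$ met in the drawing, we would like to apply
Lemma \ref{lem:push} to $\cU_e\cup\cV_f$. The difficulty comes from vectors $x$
that vanish on a large piece of $G$ containing both cells. We then have to join
$e$ to $V_+$ and $f$ to $V_-$ by disjoint paths through $V_0$. Menger's theorem
says that such paths exist, but we need the space of all choices to be simply
connected.

\subsection{A topological form of Menger's theorem}

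\begin{definition}
Let $H$ be a graph with a set $\partial$ of \emph{boundary} vertices, and let
$I$ be the set of the other vertices. A vertex set is \emph{grounded} if each of
its components meets $\partial$. For disjoint non-empty vertex sets $S$ and $T$,
let $\cQ(S,T)$ be the poset of pairs $(A,B)$ of disjoint grounded sets with
$A\supset S$ and $B\supset T$.
\end{definition}

\begin{lemma}\label{lem:menger}
Suppose that every non-empty $X\subset I$ has at least $k$ neighbors outside
$X$, and that $s:=|S|+|T|\le k$. Then $\cQ(S,T)$ is $(k-s-1)$-connected.
\end{lemma}

The use of harmonic functions with generic weights to detect connectivity is due
to Linial, Lov\'asz and Wigderson \cite{LLW}. We apply it in families.

\begin{proof}
Write $\cQ=\cQ(S,T)$. Let $\Omega$ be the convex set of arrays $w=(w_{vj})$,
indexed by the vertices $v\in I$ and their neighbors $j$, with $w_{vj}\ge0$ and
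$\sum_jw_{vj}<1$ for each $v$. Given $w\in\Omega$ and $g\in\RR^\partial$, there
is a unique function $h=h(w,g)$ on the vertices of $H$ that equals $g$ on
$\partial$ and satisfies
\[
L_v(h):=h_v-\sum_jw_{vj}h_j=0\qquad\text{for all }v\in I.
\]
It depends continuously on $(w,g)$. A vertex of $I$ at which $h$ is positive has
a neighbor at which $h$ is larger. So $\{h>0\}$ is grounded, and likewise so is
$\{h<0\}$. Put
\[
\cS:=\{(w,g): h>0\text{ on }S\text{ and }h<0\text{ on }T\}.
\]
This set is relatively open in $\Omega\times\RR^\partial$. We show that it is
$(k-s-1)$-connected, and then that $|\cQ|$ is a homotopy retract of it.

Call $w$ \emph{degenerate} if the linear map $g\mapsto h(w,g)|_{S\cup T}$ is not
onto. The degenerate arrays form a closed semi-algebraic subset of $\Omega$. If
$w$ is degenerate, then some non-zero linear functional $\lambda$, supported on
$S\cup T$, can be written as
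\[
\lambda=\sum_{v\in I}\gamma_vL_v .
\]
Let $X\subset I$ be the support of $\gamma$, which is non-empty. Fix $X$ and
$\lambda$. The coordinates of this equation that are indexed by $X$ determine
$\gamma$ from the weights $w_{vj}$ with $v,j\in X$, because the matrix of these
weights has row sums less than $1$. Each neighbor $j\notin X$ of $X$ then gives
the equation
\[
\sum_{v\in X,\ v\sim j}\gamma_vw_{vj}=-\lambda_j ,
\]
whose coefficients $\gamma_v$ are non-zero. There are at least $k$ of these
equations. They involve disjoint sets of weights, none of which was used to
determine $\gamma$. So, for fixed $X$ and $\lambda$, the solutions have
codimension at least $k$. There are finitely many choices of $X$, and $\lambda$
has $s-1$ parameters up to scale. Hence the degenerate arrays have codimension
at least $k-s+1$.

In particular, non-degenerate arrays exist, and $\cS$ is non-empty. Now take a
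map $(w,g)$ from a sphere of dimension at most $k-s-1$ to $\cS$. After a small
homotopy, $w$ takes non-degenerate values in the interior of $\Omega$. By
convexity and general position, $w$ extends over the ball with non-degenerate
values. For each non-degenerate $w$, the set of $g$ with $(w,g)\in\cS$ is
non-empty and convex. Since $\cS$ is open, a partition of unity extends $g$ as
well. Thus $\cS$ is $(k-s-1)$-connected.

Next we define $\rho\colon\cS\to|\cQ|$. By taking its level sets
$(\{h\ge\theta\},\{h\le-\theta\})$ for $\theta>0$, we can write $h$ uniquely as
a positive combination of vectors $\one_A-\one_B$, where $(A,B)$ runs through a
chain of disjoint pairs. The coefficient of each pair depends continuously on
$h$. The largest pair in the chain is $(\{h>0\},\{h<0\})$, which is in $\cQ$.
Discard the pairs that are not in $\cQ$, and scale the remaining coefficients to
sum to $1$. The resulting point of $|\cQ|$ is $\rho(w,g)$.

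In the other direction, define $\iota\colon|\cQ|\to\Omega\times\RR^\partial$ to
be affine on simplices, with the following value at $(A,B)$. Let $g$ be the
restriction of $\one_A-\one_B$ to $\partial$. Let $w_{vj}=1/|V(H)|$ if $v$ and
$j$ are both in $A$ or both in $B$, and let $w_{vj}=0$ otherwise. Suppose that
$y$ lies in an open simplex with largest element $(A,B)$. At $\iota(y)$, the
positive weights are exactly those inside $A$ and inside $B$, and $g$ has the
signs of $\one_A-\one_B$. Since $A$ and $B$ are grounded, $h$ is positive on
$A$, negative on $B$, and zero elsewhere. So $\iota(y)\in\cS$, and
$\rho(\iota(y))$ lies in the cone $|\cQ_{\le(A,B)}|$. The point $y$ lies in this
cone too. By (H2), $\rho\circ\iota$ is homotopic to the identity.
\end{proof}

\subsection{The drawing is an embedding}

\begin{lemma}\label{lem:local}
Let $x\in K$ be non-zero, and let $e$ be a cell contained in $V_0(x)$.
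\begin{enumerate}
\item[(a)] The posets $\cC_x\cap\cU_e$ and $\cC_x\cap\cV_e$ are contractible.
\item[(b)] If $f$ is a cell contained in $V_0(x)$ and disjoint from $e$, then
$\cC_x\cap(\cU_e\cup\cV_f)$ is $2$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), it is enough by symmetry to treat $\cC_x\cap\cU_e$. If $V_-$ is
connected, then the contraction \eqref{eq:contract} stays inside $\cU_e$.
Otherwise $x$ is of type II. Writing $A':=V_+\cup(A\cap e)$ and $R:=V_0\sm e$,
which is non-empty, we can use
\[
(A,B)\ge(A',B)\le(A',B\cup R)\ge(A',V_-\cup R)\le(V_+\cup e,V_-\cup R).
\]

For (b), by (a) and (H3), it is enough to show that $\cC_x\cap\cU_e\cap\cV_f$ is
simply connected. If $x$ is of type II, then this poset is contracted by
\[
(A,B)\ge(V_+\cup(A\cap e),V_-\cup(B\cap f))\le(V_+\cup e,V_-\cup f).
\]

Now let $x$ be of type I. Take $H=G[V_0]$, with boundary $\partial(x)$. By (N2),
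intersecting with $V_0$ identifies $\cC_x$ with the poset of pairs of disjoint
grounded sets of $H$. The neighbors of a non-empty set
$X\subset V_0\sm\partial$ lie in $V_0$, and they separate $X$ from $V_+$. Since
$G$ is $4$-connected, Lemma \ref{lem:menger} applies with $k=4$.

For a non-empty $S\subset e$, put $\cQ_S:=\bigcup_{c\in f}\cQ(S,\{c\})$. Each
term of this union is $(2-|S|)$-connected. If there are two terms, then their
intersection is $\cQ(S,f)$, which is $(1-|S|)$-connected. So $\cQ_S$ is
$(2-|S|)$-connected, by (H3). Our poset is $\bigcup_{a\in e}\cQ_{\{a\}}$. Each
term is simply connected, and if there are two, then their intersection $\cQ_e$
is connected. One more application of (H3) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:embed}
The map $u$ vanishes nowhere on $G$, and $\hu$ is injective.
\end{proposition}
\begin{proof}
For a point $p$ of $G$ and $x\in K$, write $x(p):=\langle x,u(p)\rangle$. If $e$
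is the smallest cell containing $p$, then $x(p)$ is a convex combination, with
positive coefficients, of the values of $x$ on the vertices of $e$.

Suppose that $u(p)=0$. Then for every non-zero $x\in K$, either $e$ meets
$V_+(x)$ or $e\subset V_0(x)$. In the first case $\cC_x\cap\cU_e=\cC_x$. So
$\cC_x\cap\cU_e$ is contractible in both cases, by Lemmas \ref{lem:contr} and
\ref{lem:local}(a). This contradicts Lemma \ref{lem:push} for $\cQ=\cU_e$. Hence
$\hu$ is defined.

Next, suppose that $\hu(p)=\hu(q)$, where the smallest cells $e$ and $f$
containing $p$ and $q$ are disjoint. Put $\cQ:=\cU_e\cup\cV_f$, which is
contractible. Let $x\in K$ be non-zero. If $e$ meets $V_+(x)$, or $f$ meets
$V_-(x)$, then $\cC_x\cap\cQ=\cC_x$ is contractible. Otherwise
$x(p)\le0\le x(q)$. These two numbers have the same sign, so both are zero, and
$e\cup f\subset V_0(x)$. Then $\cC_x\cap\cQ$ is $2$-connected, by Lemma
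\ref{lem:local}(b). Again this contradicts Lemma \ref{lem:push}.

So disjoint cells have disjoint images. In particular, distinct vertices have
distinct images, and each edge maps injectively onto a geodesic arc of length
less than $\pi$. Finally, suppose that the images of two edges $ab$ and $ac$
share a point other than $\hu(a)$. Then one of the two arcs contains the other.
This puts $\hu(b)$ on the image of $ac$, or $\hu(c)$ on the image of $ab$, and
both have just been excluded.
\end{proof}

\section{Linking Numbers}\label{sec:links}

We will use the description of the linking number as the degree of a map on a
join. Let $C_1$ and $C_2$ be disjoint cycles of $G$. Their join $C_1*C_2$ is a
$3$-sphere. We write its points as $(p,q,t)$, where $t=0$ gives $p\in C_1$ and
$t=1$ gives $q\in C_2$. By Proposition \ref{prop:embed}, $\hu(p)\ne\hu(q)$, so
we can define $j\colon C_1*C_2\to S^3$ by
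\[
j(p,q,t):=\frac{(1-t)\hu(p)-t\hu(q)}{\|(1-t)\hu(p)-t\hu(q)\|}.
\]
The preimages of a generic point $y$ correspond to the pairs $(p,q)$ for which
$\hu(p)$ lies on the geodesic arc from $\hu(q)$ to $y$. So $\deg j$ is the
signed count of the intersections of $\hu(C_1)$ with the cone over $\hu(C_2)$
from $y$. Up to sign, this is the linking number of the two curves.

\begin{proposition}\label{prop:link}
The curves $\hu(C_1)$ and $\hu(C_2)$ have linking number zero.
\end{proposition}
\begin{proof}
Since $\langle\hu(p),\hu(q)\rangle<1$, we have
\[
\langle j(p,q,t),\hu(p)\rangle>0\ \text{ for }t\le\tfrac12,
\qquad
\langle j(p,q,t),\hu(q)\rangle<0\ \text{ for }t\ge\tfrac12 .
\]
By compactness, there is a $\delta>0$ such that these inequalities survive when
$j(p,q,t)$ is replaced by any point within distance $\delta$ of it. Construct
$\Phi$ with this $\delta$.

Suppose that $p$ lies in a cell $e$ of $C_1$, and $q$ in a cell $f$ of $C_2$.
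Let $x'$ be the point that Lemma \ref{lem:near} provides for $j(p,q,t)$. If
$t\le\frac12$, then $x'(p)>0$, so $e$ meets $V_+(x')$. If $t\ge\frac12$, then
$f$ meets $V_-(x')$. Therefore
\[
\Phi(j(p,q,t))\in|\cU_e|\ \text{ for }t\le\tfrac12,
\qquad
\Phi(j(p,q,t))\in|\cV_f|\ \text{ for }t\ge\tfrac12 .
\]

The join is triangulated by the simplices $e$, $f$ and $e*f$. Cut each $e*f$
along $t=\frac12$, to get a regular cell complex. Assign $|\cU_e|$ to $e$ and to
the half $t\le\frac12$ of $e*f$. Assign $|\cV_f|$ to $f$ and to the other half.
Assign $|\cU_e\cap\cV_f|$ to the slice $t=\frac12$. Faces get subspaces, and all
of these spaces are contractible by Lemma \ref{lem:contr}.

We have just seen that $\Phi\circ j$ is carried by this assignment. So is the
constant map with value $(V(C_1),V(C_2))\in\cP$. By (H2), $\Phi\circ j$ is
null-homotopic. Proposition \ref{prop:degree} now gives $\deg j=0$.
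\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nodal} and \ref{thm:main}]
Propositions \ref{prop:embed} and \ref{prop:link} together give Theorem
\ref{thm:nodal}. By Proposition \ref{prop:nodal}, it applies to $K=\ker M$.
\end{proof}

\section{Tutte's Theorem in Space}

To prove Theorem \ref{thm:tutte}, we add a vertex outside the tetrahedron. Let
$G^+$ be obtained from $G$ by adding a vertex $z$ adjacent to the four vertices
of $T$. This graph is again $4$-connected.

\begin{lemma}
The graph $G^+$ is linklessly embeddable.
\end{lemma}
\begin{proof}
Take a flat embedding of $G$ in $S^3$. B\"ohme's lemma \cite{Bohme} (see also
\cite{RST}) says that, in a flat embedding, cycles whose pairwise intersections
are connected or empty bound disks whose interiors are disjoint from each other
and from the graph. Applied to the four triangles of $T$, it gives a $2$-sphere
that meets $G$ exactly in $G[T]$. Since $G-T$ is connected, one of the two open
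balls bounded by this sphere misses $G$. Identify its closure with a solid
tetrahedron with $1$-skeleton $G[T]$. Put $z$ at the center, and join it to the
corners by segments.

Let $C$ be a cycle through $z$, say with edges $za$ and $zb$. A cycle $C'$ that
is disjoint from $C$ misses the solid triangle $zab$. So replacing the path
$azb$ by the edge $ab$ does not change the linking number with $C'$. The result
is a cycle of $G$ that is disjoint from $C'$, or else the zero chain. Hence the
linking number is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tutte}]
Let $p_v\in\RR^3$ be the position of the vertex $v$. For each affine function
$\phi$ on $\RR^3$, define a vector $x$ on the vertices of $G^+$ by
\[
x_v:=\phi(p_v)\ \text{ for }v\in V,\qquad x_z:=-\sum_{a\in T}x_a .
\]
These vectors form a space $K$ of dimension $4$. We check that it is nodal.

Let $x\ne0$. Its values on the clique $T\cup\{z\}$ sum to zero, and they are not
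all zero. So both signs occur on this clique, which gives (N1). By the maximum
principle, every component of $V_+$ or of $V_-$ meets the clique. So both sets
are connected, and (N3) is vacuous. A vertex of the clique at which $x$ vanishes
has neighbors of both signs. At any other vertex of $\partial$, the value $0$ is
a convex combination of the neighboring values, with positive coefficients, and
one of these values is non-zero. So this vertex has neighbors of both signs too.
This gives (N2).

By Theorem \ref{thm:nodal}, the drawing of $K$ is a linkless embedding of $G^+$.
In suitable linear coordinates, $u(v)=(p_v,1)$ for all $v\in V$. So the drawing
of $G$ lies in an open hemisphere, and central projection takes it to the given
straight-line drawing.
\end{proof}

\subsection{Remarks}

The admissible coefficients in Theorem \ref{thm:tutte} form a convex set, and
the positions depend continuously on them. So, for a fixed tetrahedron, any two
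of these drawings are joined by a continuous family of straight-line linkless
embeddings.

Our method does not reach flatness, because the proof of Proposition
\ref{prop:link} looks at only two points of the drawing at a time. This detects
linking numbers, but it would not detect a knot or a Whitehead link. We do not
know whether these can occur. By Proposition \ref{prop:embed}, the isotopy class
of the drawing is constant along any continuous path of $4$-dimensional nodal
spaces. So it would be enough to find one flat drawing in each path component.

\section{Examples}\label{sec:examples}

The simplest example is $K_5$, with $M=-J$, where $J$ is the all-ones matrix.
The drawing is the $1$-skeleton of the regular $4$-simplex, projected onto
$S^3$.

Vectors of type II do occur. The complete tripartite graph $K_{3,2,2}$ is
$4$-connected. It becomes planar when a vertex of the largest class is removed,
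so it is linklessly embeddable. The negative of its adjacency matrix is a Colin
de Verdi\`ere matrix of corank $4$. The drawing puts the class of size three on
a great circle, and the other four vertices on the orthogonal great circle. The
kernel contains the vector with values $1,1,-2$ on the class of size three and
$0$ elsewhere. Its support has three components.

For a sparser example, take the graph on $\mathbb Z/13$ in which $k$ is adjacent
to $k\pm1$ and $k\pm3$. It is $4$-connected and linklessly embeddable
\cite{Maharry}. Put $c_i:=\cos(2\pi i/13)$. Give the edges of step $1$ the
weight $c_1-c_3$, and give those of step $3$ the weight $c_1-c_4$. The second
largest eigenvalue $\theta$ of the weighted adjacency matrix $A$ then belongs to
the four frequencies $\pm1$ and $\pm4$. So $\theta I-A$ is a Colin de
Verdi\`ere matrix of corank $4$. Theorem \ref{thm:main} shows that joining the
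points
\[
\tfrac1{\sqrt2}\bigl(e^{2\pi \mathrm{i}k/13},\,e^{8\pi \mathrm{i}k/13}\bigr)
\in S^3\subset\mathbb C^2
\]
by shortest arcs, along the edges of the graph, gives a linkless embedding.

Finally, $3$-connectivity is not enough. Start with $K_5$, choose a triangle
$abc$, and add two vertices $y_1$ and $y_2$, each adjacent to $a$, $b$ and $c$.
This graph is $3$-connected. It becomes planar when $a$ is removed, so it is
linklessly embeddable. Put $r_i:=\one_{\{y_i\}}-\one_{\{a,b,c\}}$, extend $J$ by
zeros, and let
\[
M:=-J+\tfrac14\left(r_1r_1^t+r_2r_2^t\right).
\]
This matrix has the required signs. Its block on $\{y_1,y_2\}$ is positive
definite, with Schur complement $-J$. So $M$ is a Colin de Verdi\`ere matrix of
corank $4$. But $u(y_1)=u(a)+u(b)+u(c)=u(y_2)$, and the drawing is not
injective.

\end{document}
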